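\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand\ii{\sqrt{-1}}
\newcommand\fk{\mathfrak{k}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fz{\mathfrak{z}}
\newcommand\ff{\mathfrak{f}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\al{\mathfrak{A}}
\newcommand\mc{\mathcal{C}}
\newcommand\mk{\mathcal{K}}
\newcommand\ml{\mathcal{L}}
\newcommand\pone{\mathbb{P}^1}
\newcommand\pr{\operatorname{pr}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\tr{\operatorname{tr}}
\newcommand\re{\operatorname{Re}}

\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\newtheorem*{bkthm}{Theorem (Belkale--Kumar \cite{BK})}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{example}[theorem]{Example}
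\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Twisted eigenvalue problems]{Irredundancy and faces in twisted eigenvalue problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irredundant inequalities for products of conjugacy
classes, twisted by arbitrary diagram automorphisms, in a compact simply
connected Lie group. More generally we classify the regular faces of the
eigenvalue polytope in every codimension, and obtain all other faces from
them. The classification is a recursion on Levi subgroups and uses no
cohomology. In the untwisted case we identify it with a condition on
Gromov--Witten numbers of arbitrary flag varieties $G/P$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a compact simply connected Lie group, with maximal torus $T$ and
simple roots $\Delta$, and let $s\geq3$. Fix diagram automorphisms
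$\kappa_1,\dots,\kappa_s$ of $K$ with $\kappa_1\cdots\kappa_s=1$, and let
$\Gamma$ be the group they generate. For $x\in\ft_i:=\ft^{\kappa_i}$ let
$\mc_i(x)$ be the $K$-conjugacy class of $\exp(x)\kappa_i$ in
$K\rtimes\Gamma$. The classes in the coset $K\kappa_i$ are parametrized in
this way by an alcove $\al_i\subset\ft_i$. Put $\al=\prod\al_i$. The
multiplicative eigenvalue problem is to describe
$$C=C(K)=\{\theta\in\al\mid 1\in\mc_1(\theta_1)\cdots\mc_s(\theta_s)\}.$$
If all $\kappa_i=1$ this is the usual problem on products of conjugacy
classes. The twisted case arises for disconnected compact groups, for example
when unitary and antiunitary operators are multiplied. The set $C$ is a convex
polytope \cite{Me}. Call a point \emph{regular} if it lies in the interior of
$\al$, and a face of $C$ regular if it contains a regular point.

In the untwisted case, inequalities for $C$ were found in \cite{AW},
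\cite{B1} for $SU(n)$ and in \cite{TW} for all $K$. Belkale \cite{B2} proved
that for $SU(n)$ the irredundant ones are exactly the polyrigid ones, and
removed the polyrigidity condition using \cite{B3}. The additive
counterparts are in \cite{KTW}, \cite{R1}. The strongest irredundancy theorem
known to us is the following (see also \cite{R4}, and Section~\ref{schubert}
for the notation).

\begin{bkthm}
Let $K$ be simple and all $\kappa_i=1$. The regular facets of $C$ correspond
bijectively to the data $(P;u_1,\dots,u_s;d)$, with $P$ a standard maximal
parabolic, whose deformed Gromov--Witten number
$\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_d^{\circledast_0}$ is $1$. The
corresponding inequality is $\sum_i\omega_P(u_i^{-1}\theta_i)\leq d$.
\end{bkthm}

This leaves three questions.
\begin{enumerate}
\item What are the inequalities in the twisted case? This is asked in
\cite{Me}, where the case $K=SU(3)$, $s=3$ is computed.
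\item Can $C$ be described recursively by the polytopes of smaller groups?
This is stated in \cite{BK} as open outside type A.
\item What are the faces of higher codimension?
\end{enumerate}

We treat the three together. Let $I\subset\Delta$ be $\Gamma$-stable. Let
$K_I$ be the corresponding Levi subgroup, $K_I'$ its derived group (which is
simply connected), and $\fz_I$ the centre of its Lie algebra. Write
$x=x'+x''$ according to $\fk_I=\fk_I'\oplus\fz_I$. Let $\fz=\fz_I^\Gamma$,
let $\pr$ be the orthogonal projection to $\fz$, and let $\fz^+$ be the
simplicial cone of dominant elements of $\fz$.

A \emph{datum} is a tuple $D=(I;w_1,\dots,w_s)$, with $w_i$ in the affine Weyl
group $W_i$ of $\al_i$. For $\theta\in\al$ we put
$$x_i=w_i\theta_i,\qquad \mu_D(\theta)=\pr(x_1+\dots+x_s).$$
Two data are \emph{equivalent} if they have the same $I$ and the same $\mu_D$.

Let $R$ be the set of nonzero restrictions of positive roots to $\fz$. For
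$\beta\in R$ let $V_\beta\subset\fk_{\mathbb C}$ be the weight space of weight
$-\beta$. Let $m_\beta$ be its dimension and $\delta_\beta$ the sum of the
roots occurring in it. For regular $\theta$, write the eigenvalues of the $s$
operators $\exp(x_i)\kappa_i$ on $V_\beta$ as $e^{2\pi\ii\nu}$ with $0<\nu<1$,
and set
$$N_\beta(D)=(\text{sum of these $sm_\beta$ numbers $\nu$})
-\delta_\beta(x_1+\dots+x_s).$$
This number does not depend on $\theta$.

\begin{defi}
The datum $D$ is \emph{extremal} if
\begin{itemize}
\item[(E1)] $N_\beta(D)=m_\beta$ for all $\beta\in R$, and
\item[(E2)] there is a regular $\theta$ with $\mu_D(\theta)=0$ and
$(x_1',\dots,x_s')\in\widetilde C(K_I')$.
\end{itemize}
Here $\widetilde C(K'_I)$ is the union of the translates of the polytope
$C(K_I')$ under the affine Weyl groups of $K_I'$.
\end{defi}

Condition (E1) is a count of roots. In (E2) only one translate of $C(K_I')$
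is involved, so (E2) is a finite system of linear inequalities once $C(K'_I)$
is known. Only finitely many classes of data need to be tested
(Section~\ref{levi}). The main results are as follows.

\begin{main}\label{A}
The map $D\mapsto F_D=\{\theta\in C\mid\mu_D(\theta)=0\}$ is a bijection from
the equivalence classes of extremal data onto the regular faces of $C$. For
extremal $D$:
\begin{enumerate}
\item $F_D$ has codimension $k=\dim\fz$.
\item The affine functions which vanish on $F_D$ and are $\leq0$ on $C$ are
exactly the $\langle\eta,\mu_D\rangle$ with $\eta\in\fz^+$. So $F_D$ lies on
exactly $k$ facets. The faces containing it come from the data
$(J;w_1,\dots,w_s)$ with $J\supset I$ $\Gamma$-stable, all of which are
extremal.
\item $F_D=\{\theta\in\al\mid \mu_D(\theta)=0,\
(x_1',\dots,x_s')\in\widetilde C(K_I')\}$.
\end{enumerate}
\end{main}

\begin{main}\label{B}
The following inequalities define $C$ in $\prod\ft_i$, and none can be
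omitted.
\begin{enumerate}
\item One inequality $\langle\eta,\mu_D\rangle\leq0$, with
$0\neq\eta\in\fz^+$, for each class of extremal data with $\dim\fz=1$.
\item The inequalities given by the walls of $\al$, except that for $s=3$ the
walls belonging to $\Gamma$-stable factors $SU(2)$ of $K$ are left out.
\end{enumerate}
\end{main}

\begin{main}\label{Cthm}
Let $F$ be any nonempty face of $C$, regular or not. Let $\sigma$ be the
smallest face of $\al$ containing $F$. Then $F=\sigma\cap F_D$ for an extremal
datum $D$ with $\dim\fz=\dim\sigma-\dim F$.
\end{main}

\begin{main}\label{D}
Let $K$ be simple and all $\kappa_i=1$. Let $P$ be any proper standard
parabolic. The datum attached to $(P;u_1,\dots,u_s;d)$ is extremal if and only
if $\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_d^{\circledast_0}=1$. Thus
the proper regular faces of $C$ correspond bijectively to the deformed
Gromov--Witten numbers equal to $1$ of all the varieties $G/P$.
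\end{main}

\begin{remark}
The datum in Theorem~\ref{Cthm} is not unique, and Example~\ref{su2} shows
that no natural choice exists. So the bijection of Theorem~\ref{A} does not
extend to all faces in this form. Two things are not done here. We give no
enumerative meaning to extremality in the twisted case. Also, our recursion
differs in shape from Horn's: it asks whether a linear system in the smaller
polytope is solvable, not whether one given point lies in that polytope.
\end{remark}

Section~\ref{gen} collects facts on twisted classes and Levi subgroups. In
Section~\ref{index} we compute the Hessian of $\langle\eta,\mu_D\rangle$ on
the manifold of solutions of $A_1\cdots A_s=1$; condition (E1) says that it is
semidefinite. In Section~\ref{red} we deduce that every supporting hyperplane
at a regular point comes from an extremal datum. Section~\ref{irr} proves the
converse, and with it Theorem~\ref{A}. Theorems~\ref{B} and~\ref{Cthm} are
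proved in Section~\ref{walls}. Section~\ref{ex} gives examples, and
Section~\ref{schubert} proves Theorem~\ref{D}.

Several ideas are borrowed. The passage from local to global extrema goes back
to \cite{At}, and Hessians of moment maps are used to find facets of moment
cones in \cite{VW}. The numbers $N_\beta$ are indices in the sense of
\cite{FW}. Lemma~\ref{sign} is a known signature formula (compare
\cite{KPW}), of which we give a direct proof. In the untwisted case (E1) is
the numerical condition of \cite{R4}. For the additive problem, the analogue
of Theorem~\ref{D} and the inclusions between regular faces are due to
Ressayre \cite{R2}, who also gave a cohomology free recursion in types A, B
and C \cite{R3}. All faces of the cones attached to quivers are described in
\cite{DW}. Belkale and Kiers \cite{BKi} study the divisors attached to the
data of Theorem~\ref{D}. They also show that a vertex of $C$ lying on no
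regular facet is a vertex of $\al$, which Theorem~\ref{Cthm} extends.

\section{Some generalities}\label{gen}

\subsection{Twisted conjugacy classes}
We use an inner product on $\fk$ invariant under all automorphisms, and write
$Ay$ for $\Ad(A)y$. Roots are normalized so that $\exp x$ acts on the root
space of $\alpha$ by $e^{2\pi\ii\alpha(x)}$. The kernel of $\exp$ on $\ft$ is
the coroot lattice $\Lambda$. The following facts are in \cite[\S2]{Me} and
\cite{Kn}.
\begin{itemize}
\item $W_i$ is the semidirect product of $W^{\kappa_i}$ and the orthogonal
projection of $\Lambda$ to $\ft_i$. It has fundamental domain $\al_i$, and
$\mc_i(x)=\mc_i(y)$ if and only if $y\in W_ix$.
\item If $x$ lies in an open alcove, the fixed algebra of $\exp(x)\kappa_i$ in
$\fk$ is $\ft_i$. If $x$ lies on exactly one wall, the fixed algebra has
derived algebra $\mathfrak{su}(2)$.
\end{itemize}
Let $x$ lie in an open alcove, $A=g\exp(x)\kappa_ig^{-1}$ and $\ff=g\ft_i$.
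The map
\begin{equation}\label{chart}
\ff\times\ff^\perp\to K\kappa_i,\qquad
(\xi,y)\mapsto \exp(y)\exp(\xi)A\exp(-y)
\end{equation}
has differential $\xi+(1-A)y$ in the right trivialization, so it is a chart
near $A$. The image of $(\xi,y)$ lies in $\mc_i(x+g^{-1}\xi)$.

Let $\Phi:\prod K\kappa_i\to\al$ record the conjugacy classes. Let
$M\cong K^{s-1}$ be the manifold of tuples with $A_1\cdots A_s=1$, so that
$C=\Phi(M)$. For $A\in M$ put $P_i=A_1\cdots A_i$. In the right
trivialization,
\begin{equation}\label{tangent}
T_AM=\Bigl\{(a_i)\in\fk^s\Bigm|\sum P_{i-1}a_i=0\Bigr\}.
\end{equation}

\begin{theorem}[Meinrenken]\label{convex}
$C$ is a convex polytope, and the fibres of $\Phi:M\to C$ are connected.
\end{theorem}

This is \cite[Theorem 1.2]{Me}, applied to the twisted moduli space of the
$s$-holed sphere \cite[\S3.2]{Me}. (The polytope in Theorem~1.1 there is
ours, after $\kappa_1\cdots\kappa_{i-1}$ is applied to the $i$th factor.)

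\begin{lemma}\label{free}
\begin{enumerate}
\item If the entries of $A\in M$ have no common nonzero fixed vector in $\fk$,
then $C$ contains a neighbourhood of $\Phi(A)$ in $\al$.
\item Let $\ff$ be the Lie algebra of a closed subgroup $H\subset K$. For
general $g\in K$, the space $\ff\cap g\ft$ lies in an ideal of $\fk$ contained
in $\ff$.
\item There is $A\in M$ as in (1) with $\Phi(A)$ regular. In particular $C$
has nonempty interior.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential of $(g_i)\mapsto\prod g_iA_ig_i^{-1}$ at the identity has
image $\sum P_{i-1}(1-A_i)\fk$. The orthogonal complement of this image is the
common fixed space. So the map is a submersion, and the implicit function
theorem applies when the classes are perturbed.

(2) The principal isotropy group of a torus acting on the connected manifold
$K/H$ is the kernel of the action.

(3) Take $A_1,A_2$ in regular classes and replace $A_2$ by a general
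conjugate. By (2) they have no common fixed vector. Complete them to a point
of $M$, and perturb as in (1).
\end{proof}

\subsection{Levi subgroups}\label{levi}
Fix a datum $D$. For regular $\theta$ the fixed algebra $\ft_i$ of
$\exp(x_i)\kappa_i$ lies in $\fk_I$ and is abelian. Hence this element has no
eigenvalue $1$ on $V_\beta$, and $x_i'$ stays in one open alcove of $K_I'$.
The sum of the numbers $\nu$ for the $i$th operator is an affine function of
$x_i$ with linear part $\delta_\beta$. So $N_\beta(D)$ is independent of
$\theta$.

The form $\delta_\beta$ is $\Gamma$-invariant and vanishes on $\ft\cap\fk_I'$,
so it factors through $\pr$. Thus \emph{at a zero of $\mu_D$, the number
$N_\beta(D)$ is just the sum of the $\nu$'s}. The constant term of $\mu_D$
lies in the lattice $\pr\Lambda$, and there are finitely many linear parts. So
only finitely many $\mu_D$ have a zero in $\al$.

Let $M_I=M\cap\prod K_I\kappa_i$, and let $\mc_i^I(x)$ be the $K_I$-conjugacy
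class of $\exp(x)\kappa_i$. We say that $A\in M_I$ has \emph{type $D$ at
$\theta$} if $\mu_D(\theta)=0$ and $A_i\in\mc_i^I(w_i\theta_i)$ for all $i$.

\begin{lemma}\label{lift}
\begin{enumerate}
\item Suppose $\mu_D(\theta)=0$. There is a tuple of type $D$ at $\theta$ if
and only if $(x_i')\in\widetilde C(K_I')$.
\item Every $A\in M_I$ has type $D$ at $\Phi(A)$ for some datum
$D=(I;w_1,\dots,w_s)$.
\item If $A$ has type $D$ at a regular point, every nearby $B\in M_I$ has type
$D$ at $\Phi(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The universal cover of $K_I$ is $\widetilde K=K_I'\times\fz_I$. Its covering
group $\pi_1$ is free abelian on the coroots $\alpha^\vee$,
$\alpha\in\Delta\setminus I$, and $\Gamma$ permutes this basis. Projection to
$\fz$ defines a homomorphism $\pr:\widetilde K\rtimes\Gamma\to\fz$.

Let $N$ be $\fz_I$ or $\pi_1$. Take a product of elements of the cosets
$\widetilde K\kappa_i$ and conjugate the $i$th factor by $n_i\in N$. This
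multiplies the product by
$$\sum_i\kappa_1\cdots\kappa_{i-1}(1-\kappa_i)n_i .$$
By induction on the number of terms, these elements fill up
$\sum_i(1-\kappa_i)N=\sum_{\gamma\in\Gamma}(1-\gamma)N$. For both choices of
$N$ this is the kernel of $\pr$ on $N$. (For $\pi_1$ we use that it is a
permutation module.)

(1) Any product of $\widetilde K$-conjugates of the elements
$(\exp x_i',x_i'')\kappa_i$ is killed by $\pr$. If its $K_I'$-component is
$1$, we can make it equal to $1$ using $N=\fz_I$, and its factors map to a
tuple of type $D$. Conversely, a tuple of type $D$ lifts to such a product
lying in $\pi_1$. We make it equal to $1$ using $N=\pi_1$, and take
$K_I'$-components.

(2) Lift $A$ to a tuple in $\widetilde K\rtimes\Gamma$ with product $1$. The
$i$th entry is $\widetilde K$-conjugate to $(\exp x_i',x_i'')\kappa_i$ for
some $x_i\in\ft_i$. Then $\pr\sum x_i=0$ and $x_i\in W_i\Phi(A)_i$.

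(3) By \eqref{chart} with $g\in K_I$ and $y\in\fk_I$, we have
$B_i\in\mc^I_i(w_i\Phi(B)_i)$. Lifting $B$ shows that $\mu_D(\Phi(B))$ lies in
the discrete set $\pr(\pi_1)$. It is small, so it is zero.
\end{proof}

\begin{lemma}\label{unique}
\begin{enumerate}
\item Let $D,D^*$ be data, with cones $\fz^+,\fz^{*+}$. If
$\langle\eta,\mu_D\rangle=\langle\eta^*,\mu_{D^*}\rangle$ with $\eta\in\fz^+$
and $\eta^*\in\fz^{*+}$, then $\eta=\eta^*$.
\item Equivalent data have the same numbers $N_\beta$ and the same tuples of
type $D$. So extremality depends only on the equivalence class.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\bar w$ for the linear part of $w$. The gradient of
$\langle\eta,\mu_D\rangle$ is $(\bar w_i^{-1}\eta)_i$. So in (1) the dominant
elements $\eta$ and $\eta^*$ are $W$-conjugate, hence equal.

In (2) the same formula shows that the linear part of $w_i^*w_i^{-1}$ fixes
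$\fz$, so it lies in the Weyl group of $K_I$. Its translation part is realized
by conjugation by $T$. Hence $\mc^I_i(w_i^*\theta_i)=\mc_i^I(w_i\theta_i)$.
Now use Lemma~\ref{lift}(1) for (E2).
\end{proof}

\section{Index calculations}\label{index}

\begin{lemma}\label{sign}
Let $V$ be a Hermitian space of dimension $m$. Let $U_j=e^{2\pi\ii\nu_j}$,
where $\nu_j$ is a Hermitian operator with $0<\nu_j<1$, and assume
$U_s\cdots U_1=1$. Put $N=\sum\tr\nu_j$. On $\{b\in V^s\mid\sum b_j=0\}$ the
Hermitian form
$$Q(b)=\sum_j\langle\cot(\pi\nu_j)b_j,b_j\rangle
-2\sum_{j<l}\re\langle\ii\, b_j,b_l\rangle$$
has $N-m$ negative squares, nullity $m$, and $(s-1)m-N$ positive squares.
\end{lemma}

\begin{proof}
For $0<t\leq1$ let $Q_t$ be the form obtained by replacing each $\nu_j$ by
$t\nu_j$. It is positive definite for small $t$, and $dQ_t/dt$ is negative
definite. So the number of nonpositive squares of $Q$ is
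$\sum_{0<t\leq1}\dim\ker Q_t$.

A vector $b$ lies in $\ker Q_t$ exactly when the vectors
$$\cot(\pi t\nu_j)b_j-\ii\Bigl(\sum_{l<j}b_l-\sum_{l>j}b_l\Bigr)$$
are all equal to one vector $c$. Put $v_j=b_1+\dots+b_j+c/(2\ii)$, so that
$v_0=v_s$. The condition becomes
$\cot(\pi t\nu_j)(v_j-v_{j-1})=\ii(v_j+v_{j-1})$, that is,
$v_j=e^{2\pi\ii t\nu_j}v_{j-1}$. No $e^{2\pi\ii t\nu_j}$ has eigenvalue $1$,
so $b$ determines $v_0$. Therefore
$$\ker Q_t\cong\ker(\Pi_t-1),\qquad
\Pi_t=e^{2\pi\ii t\nu_s}\cdots e^{2\pi\ii t\nu_1}.$$

The operator $(2\pi\ii)^{-1}\dot\Pi_t\Pi_t^{-1}$ is a sum of unitary
conjugates of the $\nu_j$. It is positive definite of trace $N$. So the
eigenvalues of $\Pi_t$ can be written $e^{2\pi\ii\varphi_a(t)}$, with
$\varphi_a$ strictly increasing, $\varphi_a(0)=0$ and $\sum\varphi_a(1)=N$.
Since $\Pi_1=1$, the $\varphi_a(1)$ are integers. It follows that
$\sum_{0<t\leq1}\dim\ker Q_t=N$, and $t=1$ contributes $m$.
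\end{proof}

\begin{proposition}\label{hess}
Let $A$ have type $D$ at a regular point $\theta$, and let $\eta\in\fz$. Then
$A$ is a critical point of $f_\eta=\langle\eta,\mu_D\circ\Phi\rangle$ on $M$.
There is a decomposition
$$T_AM=T_AM_I\oplus\bigoplus_{\beta\in R}T_\beta,\qquad
T_\beta=\Bigl\{b\in V_\beta^s\Bigm|\sum b_i=0\Bigr\},$$
for which the Hessian of $f_\eta$ is a positive multiple of
$0\oplus\bigoplus_\beta\bigl(-\beta(\eta)Q_\beta\bigr)$. Here $Q_\beta$ is a
Hermitian form with $N_\beta(D)-m_\beta$ negative squares, nullity $m_\beta$,
and $(s-1)m_\beta-N_\beta(D)$ positive squares.
\end{proposition}

\begin{proof}
Use the charts \eqref{chart} at the $A_i$, with conjugating elements in $K_I$.
These elements fix $\eta$, so
\begin{equation}\label{feta}
f_\eta=\sum\langle\eta,\xi_i\rangle .
\end{equation}
The point with coordinates $(\xi_i,y_i)$ is $h_iA_i$, where
$h_i=\exp(y_i)\exp(\xi_i)\exp(-A_iy_i)$. The equation of $M$ is
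$\prod P_{i-1}h_iP_{i-1}^{-1}=1$.

Expand this by the Campbell--Hausdorff formula and pair with $\eta$. The
vector $\eta$ is fixed by every $A_i$ and commutes with every $\xi_i$. With
$b_i=P_{i-1}(\xi_i+(1-A_i)y_i)$ we obtain, on $M$ and up to third order,
\begin{equation}\label{second}
f_\eta=\frac12\sum_i\langle\eta,[y_i,A_iy_i]\rangle
-\frac12\sum_{i<j}\langle\eta,[b_i,b_j]\rangle .
\end{equation}
So $A$ is critical.

As a real representation of $K_I\rtimes\Gamma$ we have
$\fk=\fk_I\oplus\bigoplus V_\beta$. By \eqref{tangent}, this gives the
decomposition of $T_AM$ in the coordinates $b_i$. The form
$\langle\eta,[v,w]\rangle=\langle[\eta,v],w\rangle$ respects the
decomposition. It is zero on $\fk_I$, and equals
$-2\pi\beta(\eta)\re\langle\ii\,v,w\rangle$ on $V_\beta$.

On $V_\beta$ write $U_i=P_iP_{i-1}^{-1}=e^{2\pi\ii\nu_i}$. This operator is
conjugate to $A_i$, and $U_s\cdots U_1=1$. On $T_\beta$ we have $\xi_i=0$ and
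$b_i=(1-U_i)P_{i-1}y_i$. Diagonalizing $U_i$ gives
$$\re\langle\ii\,y_i,A_iy_i\rangle
=\tfrac12\langle\cot(\pi\nu_i)b_i,b_i\rangle .$$
So \eqref{second} equals $-\frac\pi2\beta(\eta)Q(b)$ on $T_\beta$, with $Q$ as
in Lemma~\ref{sign}. Finally $\sum\tr\nu_i=N_\beta(D)$, because
$\mu_D(\theta)=0$.
\end{proof}

\section{Redundancy}\label{red}

\begin{proposition}\label{necessary}
Let $f$ be an affine function which is $\leq0$ on $C$ and vanishes at a
regular point $\theta\in C$. Then $f=\langle\eta,\mu_D\rangle$, where $D$ is
extremal, $\eta$ lies in the relative interior of $\fz^+$, and there is a
tuple of type $D$ at $\theta$.
\end{proposition}

\begin{proof}
Choose $A\in M$ over $\theta$. In the charts \eqref{chart} at the $A_i$ we
have $f\circ\Phi=\sum\langle\eta_i,\xi_i\rangle$, for certain vectors $\eta_i$
fixed by $A_i$. The differential of this function is
$(a_i)\mapsto\sum\langle\eta_i,a_i\rangle$, and it vanishes on $T_AM$. By
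\eqref{tangent} there is an $\eta$ with $\eta_i=P_{i-1}^{-1}\eta$ for all $i$.
Since $A_i$ fixes $\eta_i$, induction gives $\eta_i=\eta$ for all $i$.

Conjugate $A$ so that $\eta$ is dominant, and let $I$ be the set of simple
roots vanishing on $\eta$. As $A_i\eta=\eta$, the dominant element
$\kappa_i\eta$ is $K$-conjugate to $\eta$, hence equal to it. So $I$ is
$\Gamma$-stable, $\eta$ lies in the relative interior of $\fz^+$, and
$A\in M_I$. By Lemma~\ref{lift}(2), $A$ has some type $D$ at $\theta$. By
Lemma~\ref{lift}(1), $D$ satisfies (E2).

By \eqref{feta}, the functions $f\circ\Phi$ and $f_\eta$ agree near $A$ in
$\prod K\kappa_i$. So $f=\langle\eta,\mu_D\rangle$. This function has a
maximum on $M$ at $A$, and $\beta(\eta)>0$ for all $\beta\in R$. By
Proposition~\ref{hess} no $Q_\beta$ has a negative square, which is (E1).
\end{proof}

\section{Irredundancy}\label{irr}

\begin{proposition}\label{sufficient}
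If $D$ is extremal, then $F_D$ is a regular face of codimension $\dim\fz$. The
affine functions which vanish on $F_D$ and are $\leq0$ on $C$ are the
$\langle\eta,\mu_D\rangle$ with $\eta\in\fz^+$.
\end{proposition}

\begin{proof}
Fix $\theta$ as in (E2), and $\eta$ in the relative interior of $\fz^+$.

\emph{Step 1: a local maximum.} Let $A$ have type $D$ at $\theta$. Consider
the map $(v,B)\mapsto\exp(v)B\exp(-v)$, for $v\in\bigoplus V_\beta$ and
$B\in M_I$. It is an immersion at $(0,A)$, because $A_1$ has no fixed vector
in $\bigoplus V_\beta$. Let $\Sigma$ be the image of a small neighbourhood of
$(0,A)$. By Lemma~\ref{lift}(3) and Proposition~\ref{hess}, $\Sigma$ consists
of critical points of $f_\eta$ with value $0$.

By (E1) the Hessian at $A$ is negative semidefinite. Its kernel has dimension
$\dim M_I+2\sum m_\beta=\dim\Sigma$. The Morse--Bott lemma shows that
$f_\eta\leq0$ near $A$, with equality only on $\Sigma$.

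\emph{Step 2: a global maximum.} Let $S\subset M$ be the set of conjugates of
tuples of type $D$ at $\theta$. It is a compact subset of the fibre
$M\cap\Phi^{-1}(\theta)$, and is nonempty by Lemma~\ref{lift}(1). It is also
open in this fibre. Indeed, a point of the fibre near $A$ has $f_\eta=0$, so
it lies in $\Sigma$, and Lemma~\ref{lift}(3) applies. By Theorem~\ref{convex},
$S$ is the whole fibre.

So $f_\eta\leq0$ on a neighbourhood of the fibre. As $M$ is compact,
$\langle\eta,\mu_D\rangle\leq0$ on a neighbourhood of $\theta$ in $C$. By
convexity this holds on all of $C$, and by continuity it holds for all
$\eta\in\fz^+$. Hence $F_D$ is a face, and it contains $\theta$.

\emph{Step 3: the dimension.} The zero set $H$ of $\mu_D$ in $\prod\ft_i$ is
an affine subspace of codimension $\dim\fz$. It is defined by a condition on
the $x_i''$ alone. The polytope $C(K_I')$ is convex with nonempty interior
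(Lemma~\ref{free}). So we may move $\theta$ slightly, keeping the $x_i''$
fixed, until $(x_i')$ is an interior point of $\widetilde C(K_I')$. By
Lemma~\ref{lift}(1), $F_D$ then contains a neighbourhood of $\theta$ in $H$.

Thus the affine functions vanishing on $F_D$ are the
$\langle\eta,\mu_D\rangle$ with $\eta\in\fz$. If $\eta\notin\fz^+$, then
$\beta(\eta)<0$ for some $\beta\in R$. The form $Q_\beta$ has
$(s-2)m_\beta>0$ positive squares, so $f_\eta$ takes a positive value on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $F$ be a regular face. Apply Proposition~\ref{necessary} to a function
$f\leq0$ on $C$ whose zero set in $C$ is $F$. We get
$f=\langle\eta,\mu_D\rangle$ with $D$ extremal and $\eta$ interior to $\fz^+$.
By Proposition~\ref{sufficient}, $F=F_D$. So the map is surjective.

Let $D,D^*$ be extremal. By Proposition~\ref{sufficient} and
Lemma~\ref{unique}(1), $F_D\subset F_{D^*}$ if and only if $\fz^*\subset\fz$
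and $\mu_{D^*}$ is the projection of $\mu_D$ to $\fz^*$. This gives
injectivity. Since the faces of $C$ containing $F_D$ correspond to the faces
of the cone $\fz^+$, we also obtain (1) and (2).

In (3) the right side is closed, and it lies in $F_D$ by Lemma~\ref{lift}(1).
Let $\theta$ be a regular point of $F_D$. Apply Proposition~\ref{necessary} to
$\langle\eta,\mu_D\rangle$, with $\eta$ interior. The resulting datum defines
the face $F_D$, so it is equivalent to $D$. Hence there is a tuple of type $D$
at $\theta$, and $\theta$ lies in the right side. Regular points are dense in
$F_D$, so (3) follows.
\end{proof}

\section{Faces lying in the walls}\label{walls}

\begin{proof}[Proof of Theorem~\ref{B}]
$C$ has nonempty interior, and Theorem~\ref{A} gives its regular facets. Any
other facet lies in a wall of $\al$. It remains to decide which walls occur.

Take $A_i$ in the class of a general point of a wall of $\al_i$. By
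Lemma~\ref{free}(1), this wall gives a facet if $A_i$ can be completed to a
point of $M$ with no common fixed vector. If $s\geq4$, choose two other
entries without a common fixed vector, and use a further entry to make the
product $1$.

Let $s=3$. Take for a second entry a general conjugate of a regular element;
the third is then determined. By Lemma~\ref{free}(2), the common fixed space
lies in an ideal $\fk_0$ of $\fk$ fixed pointwise by $A_i$. If the fixed space
is nonzero, then $\fk_0$ is the $\mathfrak{su}(2)$ of the wall, so it is a
simple factor of $\fk$. Each entry fixes a nonzero vector of $\fk_0$, so
$\fk_0$ is $\Gamma$-stable.

Conversely, a $\Gamma$-stable factor $SU(2)$ contributes a direct factor to
$C$. For $s=3$ this is the tetrahedron of Example~\ref{su2}, which has no
facet in a wall.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Cthm}]
Fix an affine function $a\geq0$ on $\al$ for each wall, and an affine function
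$\varphi\leq0$ on $C$ for each regular facet. Let $E$ be the space of affine
functions vanishing on $F$. Those which are $\leq0$ on $C$ form a cone with
nonempty interior in $E$. Choose $f$ in this cone, lying in no proper subspace
of $E$ spanned by some of the functions $a$ and $\varphi$.

For small $\epsilon>0$, let $\theta_\epsilon$ maximize $f$ on
$\{\theta\in C\mid a(\theta)\geq\epsilon\text{ for all }a\}$. It is a regular
point, so the smallest face of $C$ containing it is regular. Choose a sequence
$\epsilon\to0$ along which this face is a fixed $F_{D_0}$, the set $J$ of
walls with $a(\theta_\epsilon)=\epsilon$ is fixed, and
$\theta_\epsilon\to\theta_0$. Then $f(\theta_0)=\max_Cf=0$.

Let $\varphi_1,\dots,\varphi_r$ belong to the facets containing $F_{D_0}$.
Linear programming duality at $\theta_\epsilon$ gives
$$f=\sum_j n_j\varphi_j-\sum_{a\in J}n_a\,a+c,\qquad n_j,n_a\geq0 .$$
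Evaluation at $\theta_0$ gives $c=0$. Every term is $\leq0$ on $C$, so the
functions with nonzero coefficient vanish on $F$. By the choice of $f$ they
span $E$.

A wall function vanishing on $F$ vanishes on $\sigma$. The restriction of $E$
to $\sigma$ has dimension $k=\dim\sigma-\dim F$, so it has a basis consisting
of $k$ of the $\varphi_j$. By Theorem~\ref{A}(2), these $k$ facets meet in a
regular face $F_D$ with $\dim\fz=k$. Then $\sigma\cap F_D$ is the intersection
of $C$ with the affine span of $F$, which is $F$.
\end{proof}

\section{Examples}\label{ex}

\begin{example}\label{su2}
Let $K=SU(2)$ and $s=3$, with eigenvalues $e^{\pm2\pi\ii\theta_i}$,
$0\leq\theta_i\leq\frac12$. The extremal data with $I=\emptyset$ give the
familiar tetrahedron
$$|\theta_1-\theta_2|\leq\theta_3\leq
\min(\theta_1+\theta_2,\,1-\theta_1-\theta_2).$$
The edge $\theta_1=0$, $\theta_2=\theta_3$ has codimension one in
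$\sigma=\{\theta_1=0\}$. It is cut out of $\sigma$ by exactly two facets. The
symmetry $\theta_2\leftrightarrow\theta_3$ preserves the edge and exchanges
these facets. So the datum in Theorem~\ref{Cthm} cannot be chosen compatibly
with the symmetries of the problem.
\end{example}

\begin{example}
Let $K=SU(3)$, $s=3$, $\kappa_1=\kappa_2\neq1$ and $\kappa_3=1$. This is the
case computed directly in \cite[\S5]{Me}. Put
$q_i=2\alpha_1(\theta_i)\in[0,\frac12]$ for $i=1,2$. Let $g_0,g_1,g_2$ be the
values of the simple affine roots at $\theta_3$.

The only proper $I$ is $\emptyset$. Then $R=\{\beta,2\beta\}$ with $m_\beta=2$
and $m_{2\beta}=1$. Let $p_i$, $a$, $b$ be the fractional parts of
$-2\alpha_1(x_i)$, $-\alpha_1(x_3)$, $-\alpha_2(x_3)$; so $p_i$ is $q_i$ or
$1-q_i$. The twisted automorphism exchanges the two lines of $V_\beta$ and
acts by $-1$ on $V_{2\beta}$. At a regular zero of $\mu_D$, (E1) reads
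$$p_1+p_2+a+b=1,\qquad \{p_1+\tfrac12\}+\{p_2+\tfrac12\}+\{a+b\}=1 .$$
So exactly one $p_i$ exceeds $\frac12$, and $a+b=1-g_j$ for some $j$. All six
possibilities satisfy (E2). The regular facets are therefore given by
$$g_j+|q_1-q_2|\leq1,\qquad j=0,1,2 .$$
\end{example}

\begin{example}
Let $K=SU(2n+1)$, and suppose that at least four of the $\kappa_i$ are
nontrivial. Then $C=\al$: every choice of classes has a solution.

Indeed, if $\dim\fz=1$, then $\Delta\setminus I$ consists of two simple roots
exchanged by $\Gamma$. Let $\beta$ be their common restriction. Then $V_\beta$
is a sum of two subspaces exchanged by each twisted element. The eigenvalues
of such an element occur in pairs $\pm\lambda$, so its $\nu$'s add up to more
than $m_\beta/4$. At a regular zero of $\mu_D$ this gives $N_\beta>m_\beta$.
So no datum with $\dim\fz=1$ is extremal.
\end{example}

\section{Proof of Theorem~\ref{D}}\label{schubert}

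\subsection{The setting}
Now $K$ is simple, $G=K_{\mathbb C}$, and all $\kappa_i=1$. Let $P\supset B$
be the standard parabolic with Levi subgroup $L=(K_I)_{\mathbb C}$. Let
$u_i\in W^P$ be minimal coset representatives. Let $d=(a_j)$ be a family of
integers indexed by the simple roots $\alpha_j\notin I$, and put
$\tilde d=\sum a_j\alpha_j^\vee$. The attached datum $D$ is given by
$$x_i=u_i^{-1}\theta_i\quad(i<s),\qquad x_s=u_s^{-1}\theta_s-\tilde d .$$
Every datum is equivalent to exactly one of this form. We have
$\omega_j(\mu_D(\theta))=\sum_i\omega_j(u_i^{-1}\theta_i)-a_j$ and
\begin{equation}\label{count}
N_\beta(D)=\sum_{\alpha|_\fz=\beta}
\bigl(\#\{i\mid u_i\alpha>0\}-\alpha(\tilde d)\bigr),
\end{equation}
where the sum is over roots $\alpha$.

Let $X$ be the stack of $G$-bundles on $\pone$ with $B$-reductions at marked
points $p_1,\dots,p_s$. Let $Y$ be the stack of such objects together with a
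$P$-reduction of degree $d$, in relative position $u_i$ at $p_i$. Let $Z$ be
the stack of $L$-bundles of degree $d$ with reductions to $B\cap L$ at the
$p_i$. All three are smooth and irreducible. There is a representable
separated map $\pi:Y\to X$. Passing to the Levi quotient gives $\rho:Y\to Z$,
and extension of structure group gives a section $\iota$ of $\rho$.

For a point of $Y$, let $\mk$ be the sheaf of sections of the associated
$\fg/\fp$-bundle which are tangent to the $i$th Schubert cell at each $p_i$.
The map $\pi$ is \'etale where $H^0(\mk)=H^1(\mk)=0$. By \eqref{count} and
Riemann--Roch, $\chi(\mk)=\sum_\beta(m_\beta-N_\beta(D))$. We use the
following known results.
\begin{enumerate}
\item[(a)] The number $\langle\sigma_{u_1},\dots,\sigma_{u_s}\rangle_d$ counts
the points in a general fibre of $\pi$ (and is $0$ if there are infinitely
many). The deformed number equals it if $H^0(\mk)=H^1(\mk)=0$ at a general
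point of $\iota(Z)$, and is $0$ otherwise \cite[Theorem 3.15]{BK}.
\item[(b)] If $\pi$ is dominant, then $\omega_j\circ\mu_D\leq0$ on $C$ for all
$\alpha_j\notin I$ (\cite{TW}, \cite{BK}, applied to the maximal parabolics
containing $P$).
\item[(c)] $\operatorname{Pic}(X)_{\mathbb Q}$ consists of classes
$(\lambda_1,\dots,\lambda_s;\ell)$, with $\lambda_i$ a rational weight and
$\ell$ the level. It is spanned by the line bundles of the flags and by the
determinant of cohomology of the adjoint bundle \cite{LS}. Identify weights
with elements of $\ft$ by the normalized Killing form. A nonzero class has an
effective positive multiple exactly when $\ell>0$ and $\lambda/\ell\in C$
(\cite[Theorem 5.2]{BK}, \cite[\S1]{BKi}).
\end{enumerate}

We also need the standard passage from tuples to bundles. Let $A\in M_I$ with
$A_i\in\mc_i^I(y_i)$. It defines a flat unitary $L$-bundle on
$\pone\setminus\{p_i\}$. Orient the loops so that the bundle extends over
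$p_i$ with a logarithmic connection of residue $y_i$. In the resulting frame
at $p_i$, a vector of weight $\chi$ has norm a constant times
$|z|^{\chi(y_i)}$. The degree is given by $a_j=\sum_i\omega_j(y_i)$, and the
frames make the bundle a point $e(A,y)$ of $Z$. \emph{A holomorphic section of
an associated vector bundle is flat if its norm is bounded.} Indeed its
squared norm is then a bounded subharmonic function, hence constant.

\subsection{An extremal datum has deformed number one}
Let $A$ have type $D$ at a regular $\theta$, and take
$y_i=u_i^{-1}\theta_i$. Then $e(A,y)$ has degree $d$. For a root $\alpha$
occurring in $\fg/\fp$ we have $0<|\alpha(y_i)|<1$. The $\alpha$-component of
a section of $\mk$ vanishes at $p_i$ when $\alpha(y_i)<0$. So the norm of any
section of $\mk$ tends to $0$ at the $p_i$, and $H^0(\mk)=0$. By (E1),
$\chi(\mk)=0$. Hence $\pi$ is \'etale at $\iota(e(A,y))$, and by (a) the
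deformed number is nonzero and equals the ordinary one.

Let $P_j\supset P$ be a maximal parabolic. By Theorem~\ref{A}(2), the datum
induced on $P_j$ defines a regular facet. By the theorem of Belkale and Kumar
and Lemma~\ref{unique}(1), its Gromov--Witten number is $1$. So a general
point of $X$ has only one $P_j$-reduction of the induced type. A $P$-reduction
is determined by the $P_j$-reductions it induces. Hence the number for $P$ is
also $1$.

\subsection{A datum with deformed number one is extremal}
We follow the divisor argument of \cite{R1}, \cite{BK}. By (a), $\pi$ is
birational, and it is \'etale at $\iota(e)$ for general $e\in Z$. By Zariski's
main theorem it is an open immersion near $\iota(e)$.

\emph{Step 1: the identity component of $\operatorname{Aut}(e)$ is the
connected centre $S$ of $L$.} By semicontinuity it suffices to find one point
of $Z$ with this property. The element $c=\exp(\tilde d-\pr\tilde d)$ is
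central in $K_I'$. By Lemma~\ref{free}(3) there are regular $A_i'\in K_I'$
with product $c$ and no common fixed vector in $\fk_I'$. Let $y_i'$ be the
point of the fundamental alcove of $K_I'$ representing $A_i'$. Choose
$y_i''\in\fz$ with sum $\pr\tilde d$, and put $A_i=A_i'\exp(y_i'')$ and
$y_i=y_i'+y_i''$. Then $A\in M_I$, and $e(A,y)$ has degree $d$.

We have $0<\alpha(y_i)<1$ for the positive roots $\alpha$ of $L$. So every
infinitesimal automorphism of $e(A,y)$ has bounded norm. It is therefore flat,
and lies in $\fz_{\mathbb C}$.

\emph{Step 2: the set $F_D$ spans $\{\mu_D=0\}$.} Let
$E\subset\operatorname{Pic}(X)_{\mathbb Q}$ be the subspace of classes on
whose fibre at $\pi\iota(e)$ the torus $S$ acts trivially. By Riemann--Roch, a
cocharacter $\eta$ of $S$ acts on the class $(\lambda;\ell)$ with weight
$$-\sum_i\lambda_i(u_i\eta)+\ell\,\langle\eta,\tilde d\rangle
=-\ell\,\langle\eta,\mu_D(\lambda/\ell)\rangle$$
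(with the normalized form, and $\ell\neq0$ on the right). So $E$ is the linear
span of the classes $(\theta;1)$ with $\theta$ rational and $\mu_D(\theta)=0$.

Let $\ml\in E$. By Step 1, some multiple of $\ml$ is a line bundle whose
restriction to $Z$ has trivial action of the generic stabilizer. This
restriction has a nonzero rational section; we take $e$ outside its zeros and
poles. Moreover $\pi^*\ml=\rho^*\iota^*\pi^*\ml$. This holds for the line
bundles of the flags, and it holds for the determinant of cohomology because
the latter is unchanged on passing to the associated graded bundle.

Pulling the section back by $\rho$, we obtain a rational section on $X$ which
is regular and nonzero at $\pi\iota(e)$. Its divisor has finitely many
components, since the locus of trivial $G$-bundles is of finite type and its
complement has only one divisorial component. None of these components
contains $\pi\iota(e)$. So each of them defines a line bundle with a section
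not vanishing at that point, and this line bundle lies in $E$. Thus $E$ is
spanned by the effective classes it contains. By (c), the set
$F_D=C\cap\{\mu_D=0\}$ affinely spans $\{\mu_D=0\}$.

\emph{Step 3: conclusion.} By (b) and Step 2, $F_D$ is a face of codimension
$\dim\fz$. It lies in no wall, because a wall function involves only one
$\theta_i$, whereas $\langle\eta,\mu_D\rangle$ involves all of them when
$\eta\neq0$. So $F_D$ is regular, and $F_D=F_{D^*}$ for an extremal $D^*$ with
$\dim\fz^*=\dim\fz$.

By (b) and Theorem~\ref{A}(2), each $\langle\eta,\mu_D\rangle$ with
$\eta\in\fz^+$ equals $\langle\eta^*,\mu_{D^*}\rangle$ for some dominant
$\eta^*\in\fz^*$. By Lemma~\ref{unique}(1), $\eta^*=\eta$. Hence $\fz=\fz^*$
and $\mu_D=\mu_{D^*}$. So $D$ is extremal, and Theorem~\ref{D} is proved.
\qed

\end{document}
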